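\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fA}{\mathfrak A}
\newcommand{\sS}{\mathscr S}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Connes character formula under optimal regularity]{The Connes character formula without locality and under optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

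\begin{abstract}
We prove Connes' character formula for every Hochschild cycle of a $p$-dimensional spectral triple, unital or not, and for every normalised trace on $\cL_{1,\infty}$. The cycle need not be local and the triple need not be smooth. For $p=1$ no regularity is required. For $p\geq2$ it suffices that the commutators $[(1+D^2)^{-p/4},[D,a]]$ be Hilbert--Schmidt, and we show that the Hilbert--Schmidt class cannot be replaced by any larger ideal. We also give a logarithmic form of the formula which holds with no regularity at all.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The character formula}
The Chern character of a spectral triple is defined through the sign of the Dirac operator. Connes' character formula computes its Hochschild class from the Dirac operator itself.

Let $(\cA,H,D)$ be a spectral triple, possibly non-unital, with grading $\Gamma$ (equal to $1$ in the odd case). Write $\partial(a)=[D,a]$ and $F=\sgn(D)$. For $c=a_0\otimes\cdots\otimes a_p$ set
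$$\Omega(c)=\Gamma a_0\partial(a_1)\cdots\partial(a_p),\qquad \Ch(c)=\tfrac12\Tr\big(\Gamma F[F,a_0]\cdots[F,a_p]\big),$$
and extend linearly. (A kernel of $D$ is dealt with in Subsection \ref{triples}.) The character formula asserts that for a Hochschild cycle $c$ and a normalised trace $\varphi$ on $\cL_{1,\infty}$,
\begin{equation}\label{CF}
\varphi\big(\Omega(c)(1+D^2)^{-p/2}\big)=\Ch(c).
\end{equation}

Sukochev and Zanin \cite[Theorem 1.2.5]{SZ} proved \eqref{CF} for non-unital $p$-dimensional triples under three further assumptions:
\begin{enumerate}[(a)]
\item the triple is smooth;
\item all iterated commutators $y$ of $|D|$ with $a$ or $\partial(a)$ satisfy the estimate $\|y(D+i\lambda)^{-p-1}\|_1=O(\lambda^{-1})$;
\item the cycle is local, that is, some positive $\phi\in\cA$ satisfies $\phi a_0=a_0$ for every first entry $a_0$ of $c$.
\end{enumerate}
In this paper we remove (b) and (c), and we find the optimal substitute for (a).

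\subsection{The main results}
Let $p\in\mathbb N$. As in \cite{SZ}, a triple is \emph{$p$-dimensional} if $x(1+D^2)^{-p/2}\in\cL_{1,\infty}$ for all $x\in\cA\cup\partial(\cA)$. We call it \emph{weakly $p$-dimensional} if $x(1+D^2)^{-1/2}\in\cL_{p,\infty}$ for all such $x$. The first condition implies the second, by Lemma \ref{interp}.

\begin{hyp}\label{hyp}
The spectral triple $(\cA,H,D)$ is $p$-dimensional and, if $p\geq2$,
\begin{equation}\label{HS}
\big[(1+D^2)^{-p/4},\partial(a)\big]\in\cL_2,\qquad a\in\cA.
\end{equation}
\end{hyp}

\begin{thm}\label{main}
Let $(\cA,H,D)$ satisfy Hypothesis \ref{hyp} and have the parity of $p$. Then \eqref{CF} holds for every Hochschild cycle $c\in\cA^{\otimes(p+1)}$ and every normalised trace $\varphi$ on $\cL_{1,\infty}$. Equivalently,
$$\sum_{k=0}^n\lambda\big(k,\Omega(c)(1+D^2)^{-p/2}\big)=\Ch(c)\log n+O(1),\qquad n\to\infty.$$
If the parities differ, both sides of \eqref{CF} vanish, provided that for even $p$ the commutators \eqref{HS} lie in $\cL_{2,1}$.
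\end{thm}

Any positive amount of smoothness implies the $\cL_{2,1}$ form of \eqref{HS} (Lemma \ref{holder}). This gives the following corollary, which contains \cite[Theorem 1.2.5]{SZ}.

\begin{cor}\label{cor}
Let $(\cA,H,D)$ be $p$-dimensional, of either parity. Suppose that for each $a\in\cA$ there is $\alpha>0$ such that $[(1+D^2)^{\alpha/2},\partial(a)]$ is bounded. Then \eqref{CF} holds for all Hochschild cycles and all normalised traces.
\end{cor}

Our second result shows that $\cL_2$ is the largest ideal which can stand in \eqref{HS}.

\begin{thm}\label{sharp}
Let $p\geq2$ and let $\mathcal J$ be a two-sided ideal of $\cL_\infty$ not contained in $\cL_2$. There is a unital commutative $p$-dimensional spectral triple of the parity of $p$, with all commutators \eqref{HS} in $\mathcal J$, for which \eqref{CF} fails for some Hochschild cycle and some normalised trace. If $\mathcal J=\cL_\infty$, then one cycle can be made to violate \eqref{CF} for every normalised trace.
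\end{thm}

The Hochschild class can nevertheless be computed by a singular trace in the absence of any regularity.

\begin{thm}\label{logthm}
Let $p\geq2$ and let $(\cA,H,D)$ be weakly $p$-dimensional, of the parity of $p$. For every Hochschild cycle $c=\sum a_0\otimes\cdots\otimes a_p$ and every normalised trace $\varphi$,
$$\Ch(c)=\frac p2\sum\varphi\Big(\Gamma a_0[F,a_1]\cdots[F,a_{p-1}]\,F\,[\log(1+D^2),a_p]\Big).$$
\end{thm}

The method also yields two variants of Theorem \ref{main}. Here $(\cL_{q,\infty})_0$ denotes the closure of the finite rank operators in $\cL_{q,\infty}$.

\begin{thm}\label{variants}
Formula \eqref{CF} holds for all Hochschild cycles, in either parity, in each of the following cases.
\begin{enumerate}[{\rm(i)}]
\item The triple is smooth and weakly $p$-dimensional, and $\varphi$ is any normalised trace. (In particular, the operator in \eqref{CF} lies in $\cL_{1,\infty}$.)
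\item The triple is $p$-dimensional, $[(1+D^2)^{-1/4},\partial(a)]\in(\cL_{2p,\infty})_0$ for all $a\in\cA$, and $\varphi$ is a continuous normalised trace, such as a Dixmier trace.
\end{enumerate}
\end{thm}

\subsection{Context of this paper}
The formula is due to Connes \cite[IV.2.$\gamma$]{Co}; proofs for unital triples appear in \cite{GVF,BF,CPRS}. Carey, Phillips, Rennie and Sukochev \cite{CPRS} assume that $a$ and $\partial(a)$ have $\max\{2,p-2\}$ bounded iterated commutators with $|D|$, and state that they do not know whether this is necessary. In the type I, $\cL_{1,\infty}$ setting, Corollary \ref{cor} shows that it is not, and Theorem \ref{sharp} shows that some regularity is. Arbitrary normalised traces were first treated in \cite{CRSZ}.

In the non-unital case the closest results are \cite{SZ}, its extension to symmetric operators \cite{CLMSZ}, and the note of Carey and Rennie \cite{CR}. The latter obtains a zeta residue formula for all cycles of a smoothly summable triple, and a Dixmier trace formula under extra conditions on the cycle. It suggests that some such conditions are unavoidable for singular traces. Under Hypothesis \ref{hyp} none is needed. Several of these papers cover semifinite algebras or the larger Dixmier--Macaev ideal, which we do not consider.

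We borrow the following ideas.
\begin{itemize}
\item Trading a commutator with $F$ for a commutator with a spectral cut-off (Lemma \ref{chern}) is the first step of Connes' proof. The use of coboundaries of iterated derivations follows \cite{CPRS,CRSZ,SZ}.
\item The cochain in Theorem \ref{logthm} is a substitute for the cochain $\mathcal W_pD^{-1}$ of \cite{CRSZ}. It resembles the Radul cocycle, for which see \cite{Ro}.
\item Factorisations like Lemma \ref{factor} go back to \cite{PS}; see \cite{Po} for a recent version.
\item Lemma \ref{criterion} is a form of Pietsch's dyadic description of traces \cite{Pi}, and our cochain calculus is in the manner of Quillen \cite{Qu}.
\end{itemize}
The exponent $2$ in \eqref{HS} comes from a cancellation. The two sides of \eqref{CF} differ by terms which are linear or quadratic in the commutators \eqref{HS}, and on a cycle the linear terms vanish.

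\subsection{Structure of the paper}
Section \ref{prelim} contains preliminaries, and Section \ref{meas} contains the measurability criterion which replaces locality. Section \ref{free} proves Theorem \ref{logthm} and the case $p=1$ of Theorem \ref{main}. Sections \ref{moving} and \ref{proof} treat $p\geq2$. Theorems \ref{variants} and \ref{sharp} are proved in Sections \ref{varsec} and \ref{opt}.

\section{Preliminaries}\label{prelim}

\subsection{Operators, ideals and traces}
We write $\mu(n,T)$ and $\lambda(n,T)$, $n\geq0$, for the singular values and the eigenvalues of $T$, in order of non-increasing modulus. With $p$ fixed and $s\geq0$, let $\cO(s)$ be the ideal on which
$$\|T\|_{[s]}=\sup_{n\geq0}(n+1)^{s/p}\mu(n,T)$$
is finite. Thus $\cO(0)=\cL_\infty$ and $\cO(s)=\cL_{p/s,\infty}$. We have $\cO(s)\cO(s')\subset\cO(s+s')$, with a corresponding quasi-norm inequality. If $s>p$, then $\cO(s)\subset\cL_1$. If $s<p$, then $\|\cdot\|_{[s]}$ is equivalent to a norm, and the triangle inequality holds for weak integrals. The ideal $\cL_{2,1}\subset\cL_2$ has norm $\sum(n+1)^{-1/2}\mu(n,T)$, and $\cL_{2,1}\cL_{2,\infty}\subset\cL_1$.

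A trace on $\cL_{1,\infty}$ is a unitarily invariant linear functional, not necessarily continuous. It is normalised if it takes the value $1$ on $\diag(\frac1{n+1})$. We use three facts from \cite{Ka} and \cite[Chapters 5 and 10]{LSZ}.
\begin{enumerate}[(T1)]
\item Every trace on $\cL_{1,\infty}$ vanishes on $\cL_1$.
\item Every trace satisfies $\varphi(T)=\varphi(\diag\lambda(T))$. Hence $\varphi(XY)=\varphi(YX)$ whenever $X,Y$ are bounded and both products lie in $\cL_{1,\infty}$.
\item All normalised traces take the value $\gamma$ at $T\in\cL_{1,\infty}$ if and only if $\sum_{k\leq n}\lambda(k,T)=\gamma\log n+O(1)$.
\end{enumerate}
By Lidskii's theorem, the analogue of (T2) holds for $\Tr$ on $\cL_1$.

\begin{lem}\label{interp}
Let $z\geq0$ be bounded and injective, and let $x$ be bounded with $xz^k,z^kx\in\cO(k)$. Then $z^sxz^{s'}\in\cO(s+s')$ whenever $s,s'\geq0$ and $s+s'\leq k$.
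\end{lem}
\begin{proof}
The product $\prod_{j<n}\mu(j,z^sxz^{s'})$ is the norm of the $n$th exterior power of $z^sxz^{s'}$. By the three lines theorem it is logarithmically convex in $(s,s')$. It is at most $C^n(n!)^{-(s+s')/p}$ at $(0,0)$, $(k,0)$ and $(0,k)$, and hence on the whole triangle. Now use $n!\geq(n/e)^n$.
\end{proof}

\subsection{Spectral triples}\label{triples}
A spectral triple consists of a self-adjoint operator $D$ on a separable Hilbert space $H$ and a $*$-algebra $\cA$ of bounded operators preserving $\mathrm{dom}(D)$, such that $\partial(a)$ is bounded and $a(D+i)^{-1}$ is compact for all $a\in\cA$. It is even if it carries a self-adjoint unitary $\Gamma$ commuting with $\cA$ and anticommuting with $D$. Put $\epsilon=-1$ in the even case and $\epsilon=1$ in the odd case. The triple is smooth if $\cA$ and $\partial(\cA)$ lie in the domain of every power of $[|D|,\cdot\,]$.

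Let $P$ be the projection onto $\ker D$. As in \cite{SZ}, the Chern character is defined on $H\oplus H$, by replacing $a$, $D$, $\Gamma$, $F$ with
$$a\oplus0,\qquad D\oplus(-D),\qquad \Gamma\oplus\epsilon\Gamma,\qquad\begin{pmatrix}F&P\\P&-F\end{pmatrix}.$$
Theorem \ref{logthm} is understood in the same way. This replacement affects neither our hypotheses nor the left side of \eqref{CF}. So we assume that $F$ is a self-adjoint unitary commuting with $|D|$, that $D=F|D|$, and that $\Gamma F=\epsilon F\Gamma$. Set
$$r=(1+D^2)^{1/2},\qquad z=r^{-1},\qquad \ell=\log r,\qquad V=z^{p/2}.$$

It is convenient to replace $\partial$ by $\partial'=[Fr,\cdot\,]$, leaving $z$ unchanged. We have $Fr-D=Bz$ with $B$ bounded and commuting with $r$. Hence
\begin{equation}\label{prime}
\partial'(a)=\partial(a)+[Bz,a],\qquad [z^s,\partial'(a)]=[z^s,\partial(a)]+[Bz,[z^s,a]].
\end{equation}
The first identity shows that both dimension conditions pass to $\partial'$. In the $p$-dimensional case $\varphi(\Omega(c)z^p)$ is unchanged. Indeed, we may move $a_0$ to the right end under $\varphi$, and then $[Bz,a_j]\in\cO(1)$ and $z^pa_0\in\cO(p)$ make the difference trace class. The regularity conditions will be transferred where they are used.

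\emph{Until the end of Section \ref{varsec}, $\partial$ denotes $[Fr,\cdot\,]$ and the triple is weakly $p$-dimensional.} Taking adjoints, we have both $xz\in\cO(1)$ and $zx\in\cO(1)$ for $x\in\cA\cup\partial(\cA)$.

\subsection{Double operator integrals}
For a smooth function $m=m(t)$, let $T_m$ be the double operator integral \cite{BS} relative to $r$ with symbol $m(\log\lambda-\log\mu)$. It acts on the bounded operators on each space $\chi_{[1,n]}(r)H$, and we read identities involving $T_m$ after compression to these spaces. We have $T_mT_n=T_{mn}$, and $T_m$ commutes with multiplication by operators commuting with $r$. Moreover,
$$T_{e^{\theta t}}(X)=r^\theta Xr^{-\theta},\qquad T_t(X)=[\ell,X]=:\ad X,\qquad\|T_m(X)\|_2\leq\|m\|_\infty\|X\|_2.$$
In particular,
\begin{equation}\label{sinh}
[z^\beta,X]=-2T_{\sinh(\beta t/2)}\big(z^{\beta/2}Xz^{\beta/2}\big),\qquad\beta\in\mathbb R.
\end{equation}
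Let $\sS$ be the span of the constants and the Schwartz functions. For $m\in\sS$, the map $T_m$ is an integral of the maps $X\mapsto r^{is}Xr^{-is}$ against a finite measure. So it is bounded on $\cO(s)$ for $0\leq s<p$.

Write $X_\pm=\frac12(X\pm FXF)$. For $a\in\cA$ and $k\geq0$ define
$$u(a)=[F,a],\quad w(a)=[\ell,a],\quad v=\tfrac12(Fw+wF),\quad u_k=\ad^ku,\quad v_k=\ad^kv.$$
Then $u_k$ anticommutes with $F$, while $v_k$ commutes with $F$, and
\begin{equation}\label{w}
Fw=v+\tfrac12u_1.
\end{equation}

\begin{lem}\label{factor}
Let $a\in\cA$ and $x=\partial(a)$. Then
$$u_k(a)=z^{1/2}T_{t^k/\cosh(t/2)}(x_-)z^{1/2},\qquad v_k(a)=z^{1/2}T_{t^{k+1}/(2\sinh(t/2))}(x_+)z^{1/2}.$$
Also $[r^{1/2},a]=z^{1/4}F\big(T_{m_+}(x_+)+T_{m_-}(x_-)\big)z^{1/4}$ for some $m_\pm\in\sS$.
\end{lem}
\begin{proof}
From $x=Fra-arF$ we get
$$z^{1/2}x_+z^{1/2}=2FT_{\sinh(t/2)}(a_+),\qquad z^{1/2}x_-z^{1/2}=2FT_{\cosh(t/2)}(a_-).$$
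Compare these with $u(a)=2Fa_-$, with $v(a)=FT_t(a_+)$, and with \eqref{sinh} for $\beta=-\frac12$.
\end{proof}

Together with Lemma \ref{interp}, this gives $[F,a]\in z^{1/4}\cO(\frac34)$ for every $p\geq1$. If $p\geq2$, the values of $u_k$, $v_k$ and $w$ lie in
$$\cE=\{z^{1/2}bz^{1/2}:\ b\in\cL_\infty,\ bz\in\cO(1),\ zb\in\cO(1)\},$$
and every $X\in\cE$ satisfies
\begin{equation}\label{E}
X\in\cO(1),\qquad Xr^{1/2}\in\cO(\tfrac12),\qquad Xz^{1/2}\in z^{1/2}\cO(1).
\end{equation}
In particular $\Ch(c)$ is defined for every $p$.

\begin{lem}\label{holder}
Let $x$ be bounded with $xz^p,z^px\in\cL_{1,\infty}$, and let $[r^\alpha,x]$ be bounded for some $\alpha>0$. Then $[V,x]\in\cL_{2,1}$. In particular, $[V,a]\in\cL_{2,1}$ for every $a\in\cA$ if the triple is $p$-dimensional.
\end{lem}
\begin{proof}
Let $C_y=[e^{-yr^\alpha},x]$. Duhamel's formula gives $\|C_y\|_\infty=O(y)$, while
$$\|C_y\|_{1,\infty}=O(\|r^pe^{-yr^\alpha}\|_\infty)=O(y^{-p/\alpha}e^{-y/2}).$$
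Since $\|X\|_{2,1}^2\leq C\|X\|_\infty\|X\|_{1,\infty}$, the integral $\int_0^\infty\|C_y\|_{2,1}\,y^{p/(2\alpha)-1}dy$ converges. Now $[V,x]$ is a constant multiple of $\int_0^\infty C_y\,y^{p/(2\alpha)-1}dy$. The last assertion follows from Lemma \ref{factor}.
\end{proof}

\subsection{Hochschild cochains}
A $k$-cochain is a $k$-linear map from $\cA^k$ to $\cL_\infty$, and a $0$-cochain is an operator. Cochains are multiplied by $(\alpha\beta)(a_1,\dots,a_{k+l})=\alpha(a_1,\dots,a_k)\beta(a_{k+1},\dots,a_{k+l})$. The coboundary of a $k$-cochain is
\begin{align*}
d\eta(a_1,\dots,a_{k+1})=&-a_1\eta(a_2,\dots,a_{k+1})-\sum_{j=1}^k(-1)^j\eta(\dots,a_ja_{j+1},\dots)\\
&+(-1)^k\eta(a_1,\dots,a_k)a_{k+1}.
\end{align*}
It satisfies the graded Leibniz rule. We have $dX=[X,\cdot\,]$ for an operator $X$, and derivations are closed.

Fix a Hochschild cycle $c=\sum a_0\otimes\cdots\otimes a_p$; unlabelled sums run over its elementary tensors. For a $p$-cochain $\omega$ put
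$$\langle\omega\rangle=\sum\Gamma\omega(a_1,\dots,a_p)a_0.$$
Comparing $d$ term by term with the Hochschild boundary of $c$, which is zero, we obtain for every $(p-1)$-cochain $\eta$ the operator identity
\begin{equation}\label{cycle}
\langle d\eta\rangle=\sum\big[\Gamma\eta(a_2,\dots,a_p)a_0,\ a_1\big].
\end{equation}

\section{A criterion for universal measurability}\label{meas}

\begin{lem}\label{criterion}
Let $T\in\cL_{1,\infty}$, $0<\theta\leq1$ and $\theta'>0$. Suppose that operators $S_R$, $R\geq1$, satisfy
$$\|T-S_R\|_{[p-\theta]}=O(R^{-\theta}),\qquad\|S_R\|_{[p+\theta']}=O(R^{\theta'}).$$
Then all normalised traces take the value $\gamma$ at $T$ if and only if $\Tr(S_R)=p\gamma\log R+O(1)$.
\end{lem}
\begin{proof}
If $\varphi$ is a normalised trace, so is $X\mapsto\overline{\varphi(X^*)}$. Passing to real and imaginary parts, we may therefore assume that $T$ and $S_R$ are self-adjoint. With $N=\lceil R^p\rceil$, the assumptions give
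$$\sum_{n<2N}\mu(n,T-S_R)=O(1),\qquad\sum_{n\geq N}\mu(n,S_R)=O(1).$$
Let $P_1$ and $P_2$ project onto the first $N$ eigenvectors of $T$ and of $S_R$ respectively, and let $P_3=P_1\vee P_2$. Then
$$\Tr(S_R)-\Tr(P_1T)=\Tr((1-P_3)S_R)+\Tr(P_3(S_R-T))+\Tr((P_3-P_1)T).$$
The first two terms are bounded by the two sums above, and the third by $N\mu(N,T)=O(1)$. Now apply (T3).
\end{proof}

We shall use the cut-off $f_R=R^2(R^2+r^2)^{-1}$.

\begin{cor}\label{cutoff}
Let $a\in\cA$ and $W\in\cO(p)$ with $Wr^{1/2}\in\cO(p-\frac12)$. Then Lemma \ref{criterion} applies to $T=Wa$ and $S_R=Wf_Ra$, and to finite sums of such pairs.
\end{cor}
\begin{proof}
We have $\|z^{1/2}(1-f_R)\|_\infty\leq R^{-1/2}$ and $\|f_Ra\|_{[1]}\leq R\|za\|_{[1]}$. Take $\theta=\frac12$ and $\theta'=1$.
\end{proof}

The factor $a$ placed after $f_R$ makes $S_R$ trace class. This is why no local unit is needed.

\section{Results which require no regularity}\label{free}

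Put $\rho_\pm=(Fr\pm iR)^{-1}$. Then $f_R=\frac R{2i}(\rho_--\rho_+)$, so that
\begin{equation}\label{res}
[f_R,a]=\frac R{2i}\big(\rho_+\partial(a)\rho_+-\rho_-\partial(a)\rho_-\big).
\end{equation}
Since $\|\rho_\pm r\|_\infty\leq1$ and $\|\rho_\pm\|_\infty\leq(1+R^2)^{-1/2}$, for $a,a'\in\cA$ and all $R>0$ we have
\begin{equation}\label{fest}
\|[f_R,a]\|_\infty\leq C\min\{R,R^{-1}\},\qquad\mu(n,[f_R,a]a')\leq C\min\{R^{-1},R(n+1)^{-2/p}\}.
\end{equation}

\subsection{The Chern character at scale $R$}

\begin{lem}\label{stokes0}
Let $\eta$ be a $(p-1)$-cochain whose values $X$ satisfy $X\in\cO(p-1)$ and $Xz^{1/2}\in z^{1/2}\cO(p-1)$. Then $\langle d(\eta f_R)\rangle$ is trace class, with trace zero.
\end{lem}
\begin{proof}
By \eqref{cycle}, it suffices to show that $a_1Xf_Ra_0$ and $Xf_Ra_0a_1$ are trace class. The first lies in $a_1z^{1/2}\,\cO(p-1)\,r^{1/2}f_Ra_0\subset\cO(p+\frac12)$. For the second, note that
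$$f_Ra_0a_1=\big(f_RFra_0-f_R\partial(a_0)\big)\cdot Fza_1\in\cO(2).\qedhere$$
\end{proof}

\begin{lem}\label{chern}
If the triple has the parity of $p$, then
$$\Tr\langle u^{p-1}F\,df_R\rangle=-\Ch(c)+O(R^{-1/4}),\qquad R\geq1.$$
\end{lem}
\begin{proof}
We have $d(u^{p-1}Ff_R)=(-1)^{p-1}(u^pf_R+u^{p-1}F\,df_R)$. By Lemma \ref{stokes0}, the left side of the assertion equals $-\Tr\langle u^pf_R\rangle$.

Let $W=\Gamma[F,a_1]\cdots[F,a_p]$, which lies in $\cO(p-\frac14)$. The parity assumption gives $FW=-WF$. Conjugating by $F$ under the trace, we find
$$\Tr(Wf_Ra_0)=\tfrac12\Tr\big(Wf_R(a_0-Fa_0F)\big)=\tfrac12\Tr\big(Wf_RF[F,a_0]\big).$$
With $1$ in place of $f_R$, the right side is $\Ch(a_0\otimes\cdots\otimes a_p)$. The error is $O(R^{-1/4})$, because $[F,a_0]\in z^{1/4}\cO(\frac34)$ and $\|(1-f_R)z^{1/4}\|_\infty\leq R^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{logthm}]
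We have $\int_0^Nf_R\frac{dR}R=\frac12\log(N^2+r^2)-\ell$. Taking commutators and letting $N\to\infty$ gives $w(a)=-\int_0^\infty[f_R,a]\frac{dR}R$, where the integral converges in norm by \eqref{fest}. Put
$$T=\langle u^{p-1}Fw\rangle,\qquad S_N=-\int_0^N\langle u^{p-1}F\,df_R\rangle\frac{dR}R.$$
The values of $u^{p-1}$ lie in $\cO(p-1)$, so $\|T-S_N\|_{[p-1]}=O(N^{-1})$.

By \eqref{fest}, $\|[f_R,a_p]a_0\|_{[4/3]}\leq CR^{1/3}$ for all $R>0$. As $\frac43<p$, this estimate may be integrated, and we obtain $\|S_N\|_{[p+1/3]}=O(N^{1/3})$. The same estimate and Lemma \ref{chern} give $\Tr(S_N)=\Ch(c)\log N+O(1)$. By Lemma \ref{criterion},
\begin{equation}\label{log}
p\,\varphi\big(\langle u^{p-1}Fw\rangle\big)=\Ch(c)
\end{equation}
for every normalised trace $\varphi$. This is the assertion.
\end{proof}

\subsection{The case $p=1$}

\begin{proof}[Proof of Theorem \ref{main} for odd triples and $p=1$]
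Write $x_j=\partial(a_j)$, let $\rho$ be either of $\rho_\pm$, and let $R\geq1$. Since $\mu(n,x_1\rho)\leq C\min\{R^{-1},(n+1)^{-1}\}$, we have $\|x_1\rho\|_2=O(R^{-1/2})$. The operator $[F\rho,a_0]=[F,a_0]\rho-F\rho x_0\rho$ has Hilbert--Schmidt norm $O(R^{-1})$. Therefore
$$\Tr(F\rho x_1\rho a_0)=\Tr(x_1\rho a_0F\rho)=\Tr(x_1\rho^2Fa_0)+O(R^{-3/2}).$$
Now $\frac R{2i}(\rho_+^2-\rho_-^2)F=-2R^2r(R^2+r^2)^{-2}=-zR\frac{d}{dR}f_R$. By \eqref{res} and Lemma \ref{chern},
$$R\frac d{dR}\sum\Tr(x_1zf_Ra_0)=\Ch(c)+O(R^{-1/4}).$$
Integrating, we get $\sum\Tr(x_1zf_Ra_0)=\Ch(c)\log R+O(1)$. Apply Corollary \ref{cutoff} with $W=x_1z$.
\end{proof}

\subsection{A Stokes formula for singular traces}\label{stokessec}
Let $p\geq2$. Let $\fA$ be the algebra of cochains generated by $F$ and all $u_k$, $v_k$, and let $\fA^k$ be its part of degree $k$. It contains $w$ by \eqref{w}, and $\ad$ is a derivation of $\fA$ with $\ad F=0$. From the definition of $d$ we have
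\begin{equation}\label{d}
\begin{gathered}
dF=u,\qquad du=dw=0,\qquad dv=\tfrac12(uw-wu),\\
d(\ad\eta)=\ad(d\eta)+w\eta-(-1)^k\eta w,\qquad\eta\in\fA^k.
\end{gathered}
\end{equation}
Hence $d\fA\subset\fA$. Fix a normalised trace $\varphi$ and set $I(\omega)=\varphi(\langle\omega\rangle)$ for $\omega\in\fA^p$.

\begin{prop}\label{stokes}
For $\eta\in\fA^{p-1}$ and $\omega\in\fA^p$ we have $I(d\eta)=0$ and $I(\omega F)=\epsilon I(F\omega)$.
\end{prop}
\begin{proof}
By \eqref{E} and Lemma \ref{stokes0}, $\Tr\langle(d\eta)f_R\rangle=\pm\Tr\langle\eta\,df_R\rangle$. By \eqref{fest}, its modulus is at most
$$C\sum_{n\geq0}(n+1)^{-1+1/p}\min\{R^{-1},R(n+1)^{-2/p}\}=O(1).$$
Corollary \ref{cutoff} gives $I(d\eta)=0$. The second identity holds because $\Gamma F=\epsilon F\Gamma$ and $\omega(a_1,\dots,a_p)[F,a_0]$ is trace class.
\end{proof}

\section{Moving powers of $z$ under a trace}\label{moving}

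In this section $p\geq2$. A \emph{word} is a product of bounded operators, called letters, and non-negative powers of $z$. Its \emph{weight} is the sum of the exponents. Let $\Delta$ be the set of $s=(s_0,\dots,s_p)\in(\frac12\mathbb Z_+)^{p+1}$ with sum $p$. We consider the cyclic words
$$b_0z^{s_0}b_1z^{s_1}\cdots b_pz^{s_p},\qquad s\in\Delta,$$
with indices taken modulo $p+1$. Cutting in the middle of the $k$th power gives the operator
$$W_k(b;s)=z^{s_k/2}b_{k+1}z^{s_{k+1}}\cdots b_kz^{s_k/2}.$$
If $s_j\geq\frac12$, let $\tau_js$ be obtained from $s$ by moving $z^{1/2}$ from the right of $b_j$ to its left.

\begin{defi}\label{adm}
Let $\cB\supset\cA\cup\partial(\cA)$ be a linear space of bounded operators, stable under multiplication by $F$ and $\Gamma$ on either side and under $T_m$ for $m\in\sS$. It is \emph{admissible} for a trace $\varphi$ if the following hold for all $b\in\cB^{p+1}$.
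\begin{enumerate}[{\rm(a)}]
\item All $W_k(b;s)$ lie in $\cL_{1,\infty}$. We put $\Psi(b;s)=\varphi(W_k(b;s))$.
\item For each $j$, the increment $L_j(b)=\Psi(b;\tau_js)-\Psi(b;s)$ is independent of $s$.
\item $L_0(b)=0$ whenever $b_0\in\Gamma\cA$.
\end{enumerate}
\end{defi}

By (T2), $\Psi(b;s)$ does not depend on $k$. It is the value of $\varphi$ on every rotation of the cyclic word which lies in $\cL_{1,\infty}$. Carrying $z^{1/2}$ once around the circle shows that $\sum_{j=0}^pL_j(b)=0$.

\subsection{The Hilbert--Schmidt condition}
Let
$$\cB_2=\{b\in\cL_\infty:\ bV\in\cL_{2,\infty},\ [V,b]\in\cL_2\}.$$

\begin{lem}\label{half}
Let $b_1,\dots,b_n\in\cB_2$ with $n\geq1$, and let $s_0,\dots,s_n\geq0$ have sum $p/2$. Then
$$z^{s_0}b_1z^{s_1}\cdots b_nz^{s_n}-b_1\cdots b_nV\in\cL_2.$$
In particular, such a word lies in $\cL_{2,\infty}$.
\end{lem}
\begin{proof}
Denote this difference by $G(s)$. Extend $G$ to complex $\zeta=s+iy$, where $s$ is in the given simplex and $\sum y_k=0$.

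For $b\in\cB_2$ and real $\beta$ we have $[z^{i\beta},b]V=z^{i\beta}T_m([V,b])$ with $m(t)=(1-e^{i\beta t})/(e^{-pt/2}-1)$. Hence
$$\|[z^{i\beta},b]V\|_2\leq C(1+|\beta|)\|[V,b]\|_2.$$
Suppose that $s$ is a vertex of the simplex. Then the word contains one factor $V$, and its other powers of $z$ are unitary. Moving $V$ across a letter produces an error $O(1)$ in $\cL_2$. Once $V$ stands just to the right of a letter, a unitary power can be moved across that letter with an error $O(1+|y|)$. In this way we collect all the unitary powers at the right end, where they cancel. So $\|G(s+iy)\|_2\leq C(1+|y|)$ at the vertices.

For $K$ of finite rank, put $g(\zeta)=\exp(\sum\zeta_k^2)\Tr(KG(\zeta))$. This function is bounded, and $\sup_y|g(s+iy)|$ is logarithmically convex in $s$ by the three lines theorem. The supremum is at most $C\|K\|_2$ at the vertices, and hence everywhere. By duality, $G(s)\in\cL_2$.
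\end{proof}

\begin{prop}\label{admHS}
Under Hypothesis \ref{hyp}, the space $\cB_2$ is admissible for every trace. Moreover, $L_j(b)=0$ whenever $[V,b_j]\in\cL_{2,1}$.
\end{prop}
\begin{proof}
By Lemma \ref{holder} and \eqref{prime}, condition \eqref{HS} and its $\cL_{2,1}$ form both pass to the present $\partial$. So $\cB_2\supset\cA\cup\partial(\cA)$, by Lemmas \ref{interp} and \ref{holder}. The stability properties are clear.

(a) Each $W_k(b;s)$ is a product of two words of weight $p/2$, each containing a letter. Apply Lemma \ref{half}.

(b) The increment at $s$ corresponds to a cyclic word in which $b_j$ is replaced by $[z^{1/2},b_j]$, and the remaining weight $p-\frac12$ is distributed between the letters. Any two distributions are connected by moves across letters $b_i$ with $i\neq j$. One such move changes the increment by the alternating sum of the four values of $\Psi$ obtained by expanding a cyclic expression
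$$[z^{1/2},b_i]\,X\,[z^{1/2},b_j]\,Y.$$
Here $X$ and $Y$ are words of total weight $p-1$. Split $X=X'X''$ and $Y=Y'Y''$ into factors of equal weight, and put
$$Z_1=Y''[z^{1/2},b_i]X',\qquad Z_2=X''[z^{1/2},b_j]Y'.$$
Each of $Z_1$, $Z_2$ is a difference of two words of weight $p/2$ with the same letters. By Lemma \ref{half}, the four terms of $Z_1Z_2$ lie in $\cL_{1,\infty}$, so the alternating sum equals $\varphi(Z_1Z_2)$. By the same lemma, $Z_1,Z_2\in\cL_2$. Hence the sum vanishes, by (T1).

(c) Moving $V$ across $b_j$ takes $p$ steps, so
$$pL_j(b)=\varphi\big([V,b_j]\,b_{j+1}\cdots b_{j-1}V\big).$$
If $[V,b_j]\in\cL_{2,1}$, the operator on the right is trace class. This proves the last assertion, and (c) follows from Lemma \ref{holder}.
\end{proof}

\subsection{Multipliers act through their first jets}

\begin{lem}\label{jet}
Let $\cB$ be admissible, $b\in\cB^{p+1}$ and $m_1,\dots,m_p\in\sS$. Put $M(t_1,\dots,t_p)=\prod m_j(t_j)$. Then for $s\in\Delta$,
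$$\Psi(b_0,T_{m_1}b_1,\dots,T_{m_p}b_p;s)=M(0)\Psi(b;s)-2\sum_{j=1}^p\frac{\partial M}{\partial t_j}(0)L_j(b).$$
\end{lem}
\begin{proof}
Fix $i$, and write $b^m$ for the tuple $b$ with $b_i$ replaced by $T_mb_i$. Suppose first that $m(0)=0$. Then $n=-m/(2\sinh(t/2))$ belongs to $\sS$, and $n(0)=-m'(0)$. By \eqref{sinh}, $z^{1/2}T_m(b_i)z^{1/2}=[z,T_nb_i]$. Insert this identity in $W_k$ with $k\neq i-1,i$. We obtain
\begin{equation}\label{const}
\Psi(b^m;s)=\Psi(b^n;\tau_is)-\Psi(b^n;\tau_i^{-1}s)=2L_i(b^n)\qquad\text{if }s_{i-1},s_i\geq\tfrac12.
\end{equation}
Since $p\geq2$, for each $j$ there is an $s$ such that both $s$ and $\tau_js$ satisfy this constraint. Hence $L_j(b^m)=0$ for all $j$, and \eqref{const} holds for all $s\in\Delta$.

By linearity, every $m\in\sS$ therefore satisfies
$$L_j(b^m)=m(0)L_j(b),\qquad\Psi(b^m;s)=m(0)\Psi(b;s)-2m'(0)L_i(b).$$
Apply these two formulae successively for $i=1,\dots,p$.
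\end{proof}

\section{Proof of the main result, $p\geq2$}\label{proof}

\begin{prop}\label{core}
Let $p\geq2$, let $\varphi$ be a normalised trace which has an admissible space, and suppose that $\Omega(c)z^p\in\cL_{1,\infty}$. Put
$$\Lambda_j=\sum L_j(\Gamma a_0,\partial(a_1),\dots,\partial(a_p)),\qquad1\leq j\leq p.$$
If the triple has the parity of $p$, then $\varphi(\Omega(c)z^p)=\Ch(c)$. If it does not, and all $\Lambda_j$ vanish, then $\varphi(\Omega(c)z^p)=0$.
\end{prop}
\begin{proof}
We use the notation of Subsection \ref{stokessec}. Put $U=u+v$, and put $\epsilon'=(-1)^{p-1}\epsilon$, so that $\epsilon'=1$ exactly when the parities agree. For a monomial in $F$, $u_k$, $v_k$, let $\kappa$ be the sum of the indices $k$, and let $\nu$ be the number of factors of the form $v_k$.

\emph{Step 1: consequences of Lemma \ref{jet}.} Let $s^*=(\frac12,1,\dots,1,\frac12)\in\Delta$, and let $\omega\in\fA^p$ be a monomial. Move its factors $F$ to the front and absorb them in $b_1$. By Lemma \ref{factor},
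$$I(\omega)=\sum\Psi(\Gamma a_0,T_{m_1}b_1,\dots,T_{m_p}b_p;s^*),$$
where $b_j=\partial(a_j)_\pm$ apart from this factor and a sign. Here $m_j(t)=t^{k_j}n_j(t)$, where $n_j$ is an even function with $n_j(0)=1$. Lemma \ref{jet} now gives
\begin{gather}
I(\omega)=0\quad\text{if }\kappa\geq2,\label{k2}\\
I(\ad\omega)=0,\label{adzero}\\
I(U^p)=\sum\Psi(\Gamma a_0,\partial(a_1),\dots,\partial(a_p);s^*),\label{Up}\\
I\big(U^{j-1}(\ad U)U^{p-j}\big)=-2\Lambda_j.\label{Lam}
\end{gather}
For \eqref{adzero}, note that $\ad$ multiplies $M$ by $t_1+\dots+t_p$, and that $\sum_{j\geq1}L_j=-L_0=0$.

\emph{Step 2: cyclicity.} Let $\eta\in\fA^{p-1}$. Proposition \ref{stokes}, applied to $d(F\eta-\epsilon\eta F)$, gives $I(u\eta)=\epsilon'I(\eta u)$. Applied to $d(\ad\eta)$, together with \eqref{d} and \eqref{adzero}, it gives $I(w\eta)=(-1)^{p-1}I(\eta w)$. Combining the latter with $I(\omega F)=\epsilon I(F\omega)$, we get $I(v\eta)=\epsilon'I(\eta v)$. Thus
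\begin{equation}\label{cyc}
I(U\eta)=\epsilon'I(\eta U).
\end{equation}

\emph{Step 3: the linear terms cancel.} If $\epsilon'=1$, then \eqref{cyc} and \eqref{Lam} show that $\Lambda_1=\dots=\Lambda_p$. Their sum is zero, so they all vanish. If $\epsilon'=-1$, they vanish by assumption. In either case $\sum\Psi(\Gamma a_0,\partial(a_1),\dots,\partial(a_p);s)$ is independent of $s$. Comparing $s=(0,\dots,0,p)$ with $s^*$ and using \eqref{Up}, we obtain
$$\varphi(\Omega(c)z^p)=I(U^p).$$
If $\epsilon'=-1$, this is zero by \eqref{cyc}. From now on $\epsilon'=1$.

\emph{Step 4: computation of $I(U^p)$.} A monomial $\omega\in\fA^p$ satisfies $F\omega F=(-1)^{p-\nu}\omega$, whereas $I(F\omega F)=\epsilon I(\omega)$. Hence
\begin{equation}\label{even}
I(\omega)=0\quad\text{if $\nu$ is even}.
\end{equation}
Call $\nu+\kappa$ the \emph{height} of a monomial. By \eqref{k2} and \eqref{even}, $I$ vanishes on monomials of odd height with $\kappa\geq1$. By \eqref{w} and \eqref{d}, the coboundary of a monomial is a combination of monomials of the same height. Modulo monomials with $\kappa\geq1$, the same formulae give
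$$F\,du_1\equiv vu-uv,\qquad F\,dv_1\equiv2v^2.$$

Let $\alpha,\beta$ be monomials in $u,v$ of total degree $p-2$. Then $d(\alpha Fu_1\beta)$ equals $\pm\alpha(vu-uv)\beta$ plus monomials of the same height with $\kappa\geq1$. If this height is odd, Proposition \ref{stokes} gives
$$I\big(\alpha(vu-uv)\beta\big)=0.$$
If it is even, the same equality follows from \eqref{even}. Using $d(\alpha Fv_1\beta)$ in the same way, we get $I(\alpha v^2\beta)=0$.

So in the expansion of $I((u+v)^p)$ we may commute $u$ with $v$ and discard $v^2$. By \eqref{even}, $I(u^p)=I(u^{p-1}u_1)=0$. Therefore \eqref{w} and \eqref{log} yield
$$I(U^p)=pI(u^{p-1}v)=pI(u^{p-1}Fw)=\Ch(c).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Suppose that the parities agree. The case $p=1$ was proved in Section \ref{free}, and the case $p\geq2$ follows from Propositions \ref{admHS} and \ref{core}. The eigenvalue formula follows from (T3).

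Suppose that the parities differ. Conjugation by $F$ changes the sign of $\Gamma F\prod_k[F,a_k]$, so $\Ch(c)=0$. If $p$ is odd, conjugation by $\Gamma$ changes the sign of $\Omega(c)z^p$, so the left side of \eqref{CF} vanishes. If $p$ is even, all $\Lambda_j$ vanish by the last assertion of Proposition \ref{admHS}, and Proposition \ref{core} applies.

The corollary follows by applying Lemma \ref{holder} to $x=[D,a]$.
\end{proof}

\section{Two variants}\label{varsec}

\begin{proof}[Proof of Theorem \ref{variants}]
For $p=1$ both cases are contained in Theorem \ref{main}, so let $p\geq2$. In each case we exhibit an admissible space on which all $L_j$ vanish. Proposition \ref{core} then completes the proof, since $\Ch(c)=0$ when the parities differ.

(i) Let $\delta=[r,\cdot\,]$, and call an operator smooth if it lies in the domain of every power of $\delta$. The operator $r-|D|$ is bounded and commutes with $r$. So $a$, $[D,a]$ and $[Fr,a]$ are smooth for all $a\in\cA$.

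Let $\cY$ be the space of smooth $y$ with $yz\in\cO(\theta)$ for all $\theta<1$. It is stable under $T_m$, $m\in\sS$, and under multiplication by bounded operators commuting with $r$. We claim that it is also stable under $\delta$. Let $X=yz$ and $N\geq2$. Taylor's formula at the points $0,h,\dots,(N-1)h$ provides constants $c_j$ such that
$$h\,\delta(X)=\sum_{j<N}c_je^{ijhr}Xe^{-ijhr}+O(h^N)$$
in operator norm. Hence $\mu(Nn,\delta(X))\leq C(h^{-1}\mu(n,X)+h^{N-1})$. Choosing $h=(n+1)^{-\theta/(pN)}$ gives $\delta(y)z\in\cO(\theta(1-\frac1N))$, which proves the claim.

By \eqref{sinh}, with $m(t)=-\sinh(t/8)/\sinh(t/2)$,
\begin{equation}\label{quarter}
[z^{1/4},y]=z^{5/8}T_m(\delta(y))z^{5/8}\in z^{1/2}\cY z^{1/2},\qquad y\in\cY.
\end{equation}
In particular $z^{1/4}\cY=\cY z^{1/4}$.

Consider words with $p+1$ letters from $\cY$ and exponents in $\frac14\mathbb Z_+$. One of weight at least $p+\frac12$ can be rewritten as $y_0z^{1/2}y_1z\cdots y_pz$ with $y_j\in\cY$. This is trace class, since $y_0zy_0^*\in\cO(\theta)$ implies $y_0z^{1/2}\in\cO(\theta/2)$. By \eqref{quarter}, a word of weight $p$ with letters $b_0,\dots,b_p$ is therefore congruent to $b_0b_1z\cdots b_pz$ modulo $\cL_1$.

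It follows that the space of smooth $b$ with $bz\in\cO(1)$ is admissible, with all $L_j=0$, and that $\Omega(c)z^p\in\cL_{1,\infty}$. Finally, the substitution \eqref{prime} changes $\Omega(c)z^p$ by words of weight at least $p+1$, which are trace class.

(ii) Let $\cB$ consist of the bounded $b$ such that $bz^s,z^sb\in\cO(s)$ for all $0<s<p$, and $[z^{1/2},b]\in(\cL_{2p,\infty})_0$. It has the required stability properties; note that $T_m$ preserves $(\cL_{2p,\infty})_0$ because it is bounded on both $\cL_2$ and $\cL_{2p,\infty}$. By Lemma \ref{factor}, $[z^{1/2},a]=-z^{1/2}[r^{1/2},a]z^{1/2}\in\cO(1)$. So $\cB\supset\cA\cup\partial(\cA)$, by \eqref{prime} and Lemma \ref{interp}.

Splitting each power of $z$ equally between its two neighbours and using Lemma \ref{interp}, we get Definition \ref{adm}(a). For $k\neq j-1,j$, the difference $W_k(b;\tau_js)-W_k(b;s)$ contains the factor $[z^{1/2},b_j]$. The other letters absorb the remaining weight $p-\frac12$, again by Lemma \ref{interp}. So the difference lies in $(\cL_{1,\infty})_0$, where every continuous trace vanishes.
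\end{proof}

\section{Optimality of the Hilbert--Schmidt condition}\label{opt}

In this section $p\geq2$, and $\partial=[D,\cdot\,]$ again.

\subsection{A matrix model}
Let $H_0$ be the sum of $p+2$ copies of $\mathbb C^2$, indexed by the vertices $0,\dots,p+1$ of a cycle. Let $e_j$ be the projection onto the $j$th copy, and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. If $p$ is even, put $\Gamma=\sigma_3$ and $S=\sigma_1$. If $p$ is odd, put $\Gamma=S=1$. We let $\Gamma$ and $G=\sigma_1$ act on each copy.

Let $Q$ be the self-adjoint block matrix, supported on the edges of the cycle, with
$$Q_{j,j+1}=\sigma_2\quad(0\leq j\leq p-2),\qquad Q_{p-1,p}=Q_{p,p+1}=S,\qquad Q_{p+1,0}=e^{i\vartheta}S.$$
For even $p$, both $G$ and $Q$ anticommute with $\Gamma$. For small real $\xi$ define
$$\Xi=\sum_{\pi\in S_p}\sgn(\pi)[Q,e_{\pi(1)}]\cdots[Q,e_{\pi(p)}],\qquad h(\xi)=\Tr\big(\Gamma\,\Xi\,|G+\xi Q|^{-p}\big).$$

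\begin{lem}\label{model}
For a suitable $\vartheta$, we have $h(\xi)=h_2\xi^2+O(\xi^3)$ with $h_2\neq0$.
\end{lem}
\begin{proof}
Let $y_1,\dots,y_p$ be the standard basis of $\mathbb R^p$, and let $y_0=y_{p+1}=0$. The $(j,j')$ block of $\Xi$ is the sum, over walks $j=j_0,\dots,j_p=j'$ on the cycle, of
$$\det(y_{j_1}-y_{j_0},\dots,y_{j_p}-y_{j_{p-1}})\,Q_{j_0j_1}\cdots Q_{j_{p-1}j_p}.$$
The determinant vanishes unless $y_{j_0},\dots,y_{j_p}$ are affinely independent. So only the walks $(0,\dots,p)$ and $(1,\dots,p+1)$ and their reverses contribute. The first two have determinants $1$ and $(-1)^p$.

With $\{G,Q\}=GQ+QG$, we have
$$|G+\xi Q|^{-p}=1-\frac p2\xi\{G,Q\}+\xi^2\Big(\frac{p(p+2)}8\{G,Q\}^2-\frac p2Q^2\Big)+O(\xi^3).$$
The endpoints of each contributing walk are at distance $2$, so the terms of order $0$ and $1$ do not contribute to $h$.

The coefficient $h_2$ is a trigonometric polynomial in $\vartheta$, and we compute its coefficient of $e^{i\vartheta}$. This comes from the closed walks which go once around the cycle in the positive direction. There are two: $(0,\dots,p)$ closed through $p+1$, and $(1,\dots,p+1)$ closed through $0$.

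Let $\gamma=\Tr_{\mathbb C^2}(\Gamma\sigma_2^{p-1}S^3)$, which equals $-2i$ for even $p$ and $2$ for odd $p$. The two walks contribute $\gamma$ and $(-1)^p(-1)^{p+1}\gamma$ to $\Tr(\Gamma\Xi Q^2)$, and these cancel. The blocks of $\{G,Q\}$ vanish on the edges carrying $\sigma_2$, and equal $2\sigma_1Q_{j,j+1}$ on the other three. So the two walks contribute $4\gamma$ and $0$ to $\Tr(\Gamma\Xi\{G,Q\}^2)$.

The coefficient of $e^{i\vartheta}$ in $h_2$ is therefore $\frac12p(p+2)\gamma\neq0$. Hence $h_2\neq0$ for some $\vartheta$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
Fix $\xi_*>0$ such that $\xi_*\|Q\|_\infty\leq\frac12$ and $\Re(h(\xi)/h_2)\geq\frac12\xi^2$ for $0\leq\xi\leq\xi_*$. Choose $X\in\mathcal J\setminus\cL_2$, taking $X=1$ if $\mathcal J=\cL_\infty$. For $k\geq0$ put
$$R_k=2^{k/p},\qquad\xi_k=\min\{\xi_*,\,2^{k/2}\mu(2^k,X)\},\qquad K=\{k:\ R_k\xi_k\geq1\}.$$
By Cauchy condensation $\sum_k\xi_k^2=\infty$. Since $\sum_kR_k^{-2}<\infty$, also $\sum_{k\in K}\xi_k^2=\infty$.

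On $H=\bigoplus_{k\geq0}H_0\otimes\mathbb C^{2^k}$ define
$$D=\bigoplus_{k\geq0}R_k(G+\xi_kQ)\otimes1,\qquad a_j=\bigoplus_{k\in K}(R_k\xi_k)^{-1}e_j\otimes1,\quad1\leq j\leq p.$$
The $a_j$ are commuting self-adjoint contractions. Since $G$ commutes with $e_j$, we have $\partial(a_j)=\bigoplus_{k\in K}[Q,e_j]\otimes1$, which is bounded. Let $\cA$ be the unital algebra generated by the $a_j$. On the $k$th block, the spectrum of $|D|$ lies in $[\frac12R_k,\frac32R_k]$. So $D$ is invertible, and $(\cA,H,D)$ is a $p$-dimensional spectral triple of the parity of $p$.

On the $k$th block, $(1+D^2)^{-p/4}$ differs from a scalar by $O(2^{-k/2}\xi_k)$. For every $a\in\cA$, the commutator \eqref{HS} is therefore block diagonal. Its $k$th block has dimension $2(p+2)2^k$ and norm $O(\mu(2^k,X))$. Its singular values are thus dominated by a multiple of a dilation of $\mu(X)$, so it belongs to $\mathcal J$.

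As $\cA$ is commutative,
$$c=\sum_{\pi\in S_p}\sgn(\pi)\,1\otimes a_{\pi(1)}\otimes\cdots\otimes a_{\pi(p)}$$
is a Hochschild cycle. We have $\Ch(c)=0$, because $[F,1]=0$. Modulo $\cL_1$, the operator $\Omega(c)(1+D^2)^{-p/2}$ equals
$$T=\Omega(c)|D|^{-p}=\bigoplus_{k\in K}2^{-k}\,\Gamma\,\Xi\,|G+\xi_kQ|^{-p}\otimes1.$$
Let $S_R$ be the sum of the blocks of $T$ with $R_k\leq R$. It has rank $O(R^p)$, and $\|T-S_R\|_\infty=O(R^{-p})$. So Lemma \ref{criterion} applies with $\theta=\theta'=1$. But
$$\Tr(S_R)=\sum_{k\in K,\ R_k\leq R}h(\xi_k)$$
is unbounded in $R$. Hence some normalised trace does not vanish at $T$, and \eqref{CF} fails.

If $X=1$, then $\xi_k=\xi_*$ for all large $k$, and $\Tr(S_R)=h(\xi_*)\,p\log_2R+O(1)$. Every normalised trace then takes the non-zero value $h(\xi_*)/\log2$ at $T$. \qed

\end{document}
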